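# Permanent localization following a quantum quench: The binding threshold of a domain wall on the sawtooth ladder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khare and Choudhury found numerically, on up to 14 sites, that a domain wall of hardcore bosons on the sawtooth ladder keeps its memory although the level statistics are chaotic. We prove that this memory lasts forever in the infinite ladder. For hoppings $J,J'$ and interaction $V>0$, let $V_c=\max\{-2J',\,J'+\sqrt{J'^2+4J^2}\}$. Exponentially localized wall eigenstates exist for every $V>V_c$, and the quench from a sharp wall has a positive long-time return probability if $J'\ge0$ or $V\ge\frac76V_c$. For $J'\ge0$ the threshold is exact: the extremal wall eigenstate ceases to exist at $V_c$. We also bound the particle transfer and the entanglement, and prove an exponentially long lifetime on finite ladders. The proofs use neither integrability nor perturbation theory.

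## I. Introduction

Some simple states of isolated quantum systems fail to relax. A well understood example is the domain wall of the easy-axis XXZ chain. Its kink ground states are known exactly [2] and are gapped [3], and the return probability of the sharp wall tends to a positive constant [4,5]. These results rest on the exact solvability of the chain.

Much less is known without integrability. Expansions around the Ising limit construct kink states at small hopping [6,7]. Stéphan simulated a non-integrable $J_1$–$J_2$ chain and found a regime where the data did not distinguish a plateau from a very slow decay [5]. For a different mechanism in XY ladders, Kos and Nielsen recently proved memory up to a long but finite time [8].

Khare and Choudhury studied the sawtooth ladder by exact diagonalization and second-order perturbation theory [1]. They observed a long-lived wall, stronger localization for $J'/V<0$, and saturating entanglement. Their work leaves open whether the effect survives at infinite size and infinite time, and for which couplings.

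We answer this question in an explicit region that, for $J'\ge 0$, extends to the point where the wall eigenstate disappears. The mechanism is particle conservation. A wall can move only by emitting particles or holes, and emission costs a finite energy when $V>V_c$.

Section II introduces the model. Section III states and proves the results on the quench, and Section IV treats the entanglement. Section V lists what remains open. The Appendix covers finite ladders and states with several walls.

## II. Model

We label the sites by $x\in\mathbb Z$, with $A$ sites even and $B$ sites odd. The Hamiltonian of Ref. [1] is

$$
H=\sum_x\big[J(c_x^\dagger c_{x+1}+{\rm h.c.})+Vn_xn_{x+1}\big]+J'\sum_{x\ \rm even}(c_x^\dagger c_{x+2}+{\rm h.c.}).\tag{1}
$$

We take $V>0$ and $J>0$. The other signs follow by reversing time and by changing the sign of $c_x$ on $B$ sites.

A bond $b=(b,b+1)$ is a *wall* if $n_b\ne n_{b+1}$, and $W$ denotes the number of walls. Up to boundary terms, $H=V\sum_xn_x-K$, where $K=\sum_{x\ \rm even}k_x$ and

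$$
k_x=\tfrac V2\big[(n_x-n_{x+1})^2+(n_{x+1}-n_{x+2})^2\big]-\big(Jc_x^\dagger c_{x+1}+Jc_{x+1}^\dagger c_{x+2}+J'c_x^\dagger c_{x+2}+{\rm h.c.}\big).
$$

At fixed particle number it therefore suffices to study $K$. It acts on the $\ell^2$ space of configurations $\eta$ with finitely many walls.

The *kink sector* $\mathcal H_m$ is spanned by the configurations obtained from the step $n_x=\mathbf 1(x\le m)$ by moving finitely many particles. Exchanging particles and holes gives the antikink sectors. The initial state of Ref. [1] becomes the step

$$|D\rangle=|\cdots111\,000\cdots\rangle\in\mathcal H_0 .$$

Every other configuration in $\mathcal H_0$ has $W\ge3$. We write $E_0$ for the bottom of the spectrum of $K$ on $\mathcal H_0$, and set

$$
p=-2J',\qquad q=J'+\sqrt{J'^2+4J^2},\qquad V_c=\max\{p,q\},\qquad \gamma=V-V_c .
$$

**Lemma 1.** *If $V\ge V_c$, then $K\ge\gamma W/2$ and $E_0\ge a$, where $a\ge 0$ is given by*

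$$
a^2=\Big(\frac V2+J'\Big)\Big(\frac V2-J'-\frac{2J^2}V\Big)=\frac{(V-p)(V-q)(V+p+q)}{4V}.
$$

*Proof.* We work triangle by triangle, as Dmitriev and Krivnov did on the flat-band line [9], and add the telescoping term known from XXZ kinks [2]. The operator $k_x-s(n_x-n_{x+2})$ annihilates $000$ and $111$. On $100,010,001$ it equals

$$
\begin{pmatrix}V/2-s&-J&-J'\\-J&V&-J\\-J'&-J&V/2+s\end{pmatrix},
$$

and on the one-hole states it is the same matrix with $s\to-s$. Eliminating the middle component leaves the Schur complement

$$
\begin{pmatrix}V/2-J^2/V-s&-J'-J^2/V\\-J'-J^2/V&V/2-J^2/V+s\end{pmatrix}.\tag{2}
$$

Its determinant is $a^2-s^2$. Its trace is the sum of the two factors in the first expression for $a^2$, and both are nonnegative for $V\ge V_c$. So the operator is nonnegative for $|s|\le a$.

Summing over triangles with $s=a$ gives $K\ge a$ on $\mathcal H_0$. Taking $s=0$ gives $K(V_c)\ge0$, and $K(V)=K(V_c)+\gamma W/2$. ∎

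For $V>V_c$, the model thus has three properties.

- **(A)** $K$ is a sum of uniformly bounded, number-conserving terms on three consecutive sites, each annihilating $000$ and $111$.
- **(B)** $K\ge\gamma W/2$ with $\gamma>0$.
- **(C)** The restrictions of $K$ to all kink and antikink sectors are unitarily equivalent.

Property (C) holds for every $V$. It follows from translation by two sites, particle-hole exchange, and the map $n_x\to1-n_{-x}$, which sends $\mathcal H_0$ to $\mathcal H_{-1}$.

By (A), each off-diagonal element of $K$ is a *hop* of one particle. A hop changes $W$ by at most 4, and $\sum_{\eta'}|K_{\eta\eta'}|\le\kappa W(\eta)$ for a constant $\kappa$. Hence $\|K^n\eta\|\le\kappa^n\prod_{i<n}(W(\eta)+4i)$.

By Nelson's analytic vector theorem [14], $K$ is essentially self-adjoint on finitely supported vectors. Large finite-volume truncations agree with $K$ on each such vector, so $e^{iKt}$ is the thermodynamic limit of the dynamics. Under (B), $K$ and $W$ have the same form domain. Below, $c$ and $C$ denote positive constants that may depend on the couplings.

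## III. Quench Dynamics and Localized Eigenstates

### A. Quench Dynamics

Let $\ell(\eta)$ be the largest $|b|$ among the walls of $\eta$. Let $N=\sum_{x>0}n_x$ be the number of particles that have crossed the origin. Let $\Pi_E$ project onto $K\le E$ in $\mathcal H_0$.

**Theorem 1 (localized states).** *Let $V>V_c$.*

*(a) If $E<E_0+\gamma$, then $\Pi_E$ has finite rank and $\|e^{\alpha\ell}\Pi_E\|<\infty$ for some $\alpha>0$. In particular, $E_0$ is an isolated eigenvalue.*

*(b) If $E<3E_0$, then $\|e^{\alpha N}\Pi_E\|<\infty$ for some $\alpha>0$.*

The range of $\Pi_E$ is invariant under the dynamics. By (b), a state in this range transfers $n$ or more particles with probability $O(e^{-2\alpha n})$, uniformly in time. Since $a>\gamma/2$, this window extends above the emission threshold $E_0+\gamma$.

For a normalized initial state $\psi$, let $P(t)=|\langle\psi|e^{-iHt}|\psi\rangle|^2$ and $\overline P=\lim_{T\to\infty}T^{-1}\int_0^TP(t)\,dt$.

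**Theorem 2 (permanent memory).** *Let $V>V_c$.*

*(a) If $J'\ge0$ or $V\ge\frac76V_c$, then $|D\rangle$ has squared overlap $z>0$ with an eigenstate below $E_0+\gamma$. Its return probability satisfies $\overline P\ge z^2$.*

*(b) If $\Gamma=V-\frac32V_c>0$, then for $|D\rangle$ and every $t$,*

$$P(t)\ge\frac{\Gamma^2}{\Gamma^2+4J^2+4J'^2}.$$

*(c) For every $V>V_c$, some Fock state in $\mathcal H_0$ has $\overline P>0$. For all large $n$ and almost every real $\zeta$, so does the product state proportional to $\prod_{|x|\le n}[1+\zeta_x(c_x+c_x^\dagger)]|D\rangle$.*

Part (c) includes arbitrarily small tilts of the sharp wall.

**Theorem 3 (threshold).** *For $V<V_c$, $K$ is unbounded below on $\mathcal H_0$. If $J'\ge0$, then $K$ has a ground state $\Psi_V\in\mathcal H_0$ if and only if $V>V_c$. It is unique, and $|\langle D|\Psi_V\rangle|^2\to0$ as $V\downarrow V_c$.*

These results make the sign effect of Ref. [1] quantitative. At fixed $|J'|>0$, the value of $V_c$ is strictly smaller for negative $J'$. At fixed $J$, its minimum $\sqrt2J$ occurs exactly at the flat-band ratio $J'=-J/\sqrt2$. The example $J=J'=-0.3V$ of Ref. [1] has $V_c=0.6V$ and falls under Theorem 2(b).

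### B. Localized Eigenstates

We prove Theorem 1 from (A)–(C) alone. The strategy is that of the HVZ theorem for atoms [12] and of exponential decay below an ionization threshold [13]. For XXZ models, cutting along a polarized stretch was used in Ref. [10], and wall counting was used for decay estimates in Ref. [11].

*Cutting.* Suppose that $n_b=n_{b+1}$. Let $\eta^L$ agree with $\eta$ up to site $b+1$ and be constant afterwards. Let $\eta^R$ agree with $\eta$ from site $b$ on and be constant before.

Every three-site window lies either in $(-\infty,b+1]$ or in $[b,\infty)$. By (A), the matrix elements of $K$ between configurations with a given value of $n_b=n_{b+1}$ are therefore those of

$$K\otimes1+1\otimes K\quad\text{on}\quad|\eta^L\rangle\otimes|\eta^R\rangle.\tag{3}$$

No hop connects $00$ to $11$ on these two sites. A factor with unequal values at $\pm\infty$ has energy at least $E_0$, by (C). A nonconstant factor with equal values has $W\ge2$, so its energy is at least $\gamma$, by (B).

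*Localization formula.* Let $g=(g_i)$ be real functions of the configuration, with $|g|^2=\sum_ig_i^2$ bounded. Let $|\nabla g|(\eta)$ be the maximum of $|g(\eta)-g(\eta')|$ over hops within the support of $\psi$. Expanding in matrix elements gives the IMS bound

$$
\begin{aligned}
\Big|\sum_i\langle g_i\psi|K|g_i\psi\rangle-{\rm Re}\langle|g|^2\psi|K|\psi\rangle\Big|
&=\frac12\Big|\sum_{\eta,\eta'}K_{\eta\eta'}|g(\eta)-g(\eta')|^2\,\overline{\psi(\eta)}\psi(\eta')\Big|\\
&\le\frac\kappa2\langle\psi|W|\nabla g|^2|\psi\rangle .
\end{aligned}\tag{4}
$$

*Effect of a hop.* A hop inside $\{x,x+1,x+2\}$ affects only the bonds $x-1,\dots,x+2$. Both before and after the hop, bond $x$ or bond $x+1$ is a wall. So the distance $d_b$ from a bond $b$ to the nearest wall changes by at most 2, and so does $\ell$. Only windows near $\pm\ell$ can change $\ell$, so each configuration has a bounded number of such hops.

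For $F=\ell$ or $N$, let $\Sigma_F$ be the limit, as $n\to\infty$, of the infimum of $\langle\psi|K|\psi\rangle$ over unit vectors in $\mathcal H_0$ supported in $\{F\ge n\}$.

**Lemma 2.** $\Sigma_\ell\ge E_0+\gamma$ *and* $\Sigma_N\ge3E_0$.

*Proof.* It suffices to consider finitely supported $\psi$.

*Step 1: few walls.* Fix a large $w$. Apply (4) with $g=(\cos\vartheta,\sin\vartheta)$, where $\vartheta$ rises linearly from $0$ at $W=w$ to $\pi/2$ at $W=2w$ and is constant outside this range. Then $|\nabla g|\le2\pi/w$, and it vanishes for $W>2w+4$, so the error is at most $C/w$.

The sine part has energy at least $\gamma w/2$ per unit squared norm. It remains to treat vectors supported in $\{W\le2w,\ F\ge n\}$.

*Step 2: $F=\ell$.* In $\mathcal H_0$, particle conservation forces a wall at some $b\le0$ and a wall at some $b\ge0$. The extreme walls are thus at least $n$ apart, and two consecutive walls are at least $n/2w$ apart.

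Set $\varphi_b=(d_b-2)_+$ if $b$ has walls on both sides, and $\varphi_b=0$ otherwise. For large $n$, the maximum $h=\max_b\varphi_b$ is at least $n/5w$. Since $\varphi$ takes all the values $1,\dots,h$, we have $|\varphi|^2\ge h^3/3$.

Consider a hop inside $\{x,x+1,x+2\}$. If $\varphi_b>0$ before or after it, then $b\notin\{x-1,\dots,x+2\}$, and $b$ has walls on both sides in both configurations. So each $\varphi_b$ changes by at most 2.

If $\varphi_b$ does change, the smaller of the two values of $d_b$ is at most $h+2$ and is attained at one of the bonds $x-1,\dots,x+2$. Hence at most $2h+9$ entries change. For $\chi=\varphi/|\varphi|$ this gives

$$|\nabla\chi|^2\le\frac{4|\nabla\varphi|^2}{|\varphi|^2}\le\frac C{h^2}\le\frac{Cw^2}{n^2}.$$

On the support of $\chi_b\psi$, cutting at $b$ produces one kink and one nonconstant factor with equal ends. Equations (3) and (4) give

$$\langle\psi|K|\psi\rangle\ge(E_0+\gamma-Cw^3/n^2)\|\psi\|^2 .$$

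*Step 3: $F=N$.* There are at least $n$ holes in $x\le0$ and at least $n$ particles in $x>0$. So there is an empty run on the left and a filled run on the right, each of length at least $n/2w$.

Let $\varphi_b^-=(\min\{d_b,|b|\}-2)_+$ for $b<0$ with $n_b=0$, and $\varphi^-_b=0$ otherwise. Define $\varphi_b^+$ in the same way for $b>0$ with $n_b=1$. A hop does not change $n_b$ when $d_b\ge3$, so the estimates of Step 2 hold for both $\chi^\pm=\varphi^\pm/|\varphi^\pm|$.

Apply (4) to the family $\chi_b^-\chi_{b'}^+$, whose gradient is at most $|\nabla\chi^-|+|\nabla\chi^+|$. Cutting at $b$ and $b'$ produces a kink, an antikink and a kink. Therefore

$$\langle\psi|K|\psi\rangle\ge(3E_0-Cw^3/n^2)\|\psi\|^2 .$$

In both cases, let $n\to\infty$ and then $w\to\infty$. ∎

**Lemma 3.** *If $E<\Sigma_F$, then $\|e^{\alpha F}\Pi_E\|<\infty$ for some $\alpha>0$.*

*Proof.* We may assume $E>0$. Choose $n$ and $\Sigma>E$ such that $K\ge\Sigma$ on vectors supported in $\{F\ge n\}$. The bounded function

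$$g=e^{\alpha\min\{(F-n)_+,R\}}-1$$

is supported there, and $|\nabla g|\le(e^{2\alpha}-1)(g+1)$. Put $\delta=2\kappa(e^{2\alpha}-1)^2/\gamma$. Then (4) and (B) give

$${\rm Re}\langle g^2\psi|K|\psi\rangle\ge(1-\delta)\langle g\psi|K|g\psi\rangle-\delta\langle\psi|K|\psi\rangle .$$

Take $\alpha$ so small that $\Sigma'=(1-\delta)\Sigma>E$. For a unit vector $\psi=\Pi_E\psi$ and $s\le0$, let $\psi_s=e^{-sK}\psi$ and $y(s)=\|g\psi_s\|^2$. Since $\|\psi_s\|\le e^{-Es}$,

$$y'(s)\le-2\Sigma'y(s)+2\delta Ee^{-2Es}.$$

As $g$ is bounded, $e^{2\Sigma's}y(s)\to0$ when $s\to-\infty$. Integrating from $-\infty$ to $0$ gives $\|g\psi\|^2\le\delta E/(\Sigma'-E)$. Now let $R\to\infty$. ∎

*Proof of Theorem 1.* Lemmas 2 and 3 give both norm bounds. In case (a), $\|\mathbf 1(\ell>n)\Pi_E\|<1$ for large $n$. Restriction to the finite set $\{\ell\le n\}$ is then injective on the range of $\Pi_E$, so the rank is finite. ∎

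### C. Return Probability

By Wiener's theorem, $\overline P$ is the sum of the squared atoms of the spectral measure of the initial state. A squared overlap $z$ with an eigenvector therefore gives $\overline P\ge z^2$.

*Proof of Theorem 2(a) for $J'\ge0$.* The off-diagonal elements of $K$ are nonpositive, and the $J$ hops connect all configurations of $\mathcal H_0$. If $\Psi$ is a real ground state, then so is $|\Psi|$, by the variational principle.

The eigenvalue equation shows that a nonnegative ground state vanishing at one configuration vanishes at all neighboring ones. So it is strictly positive. Applying this to $|\Psi|\pm\Psi$ shows that the ground state is unique and, up to a phase, strictly positive. In particular, $\Psi(D)\ne0$. This Perron–Frobenius argument also applies to any ground state at $V=V_c$.

*Proof of Theorem 2(a) for $J'<0$.* Set $V=1$ and $\rho=V_c\le6/7$. Suppose that $|D\rangle$ is orthogonal to all eigenvectors below $E_0+\gamma$. A ground state is then supported in $\{W\ge3\}$, so $E_0\ge3\gamma/2$. By Theorem 1(a), the spectral measure of $|D\rangle$ lies in $[5\gamma/2,\infty)$. Hence $K-5\gamma/2\ge0$ on the span of $|D\rangle$ and $K|D\rangle$.

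Let $\eta_i$ be obtained from $D$ by moving the particle at $0$ to site $i$. Then

$$K|D\rangle=\tfrac12|D\rangle-J|\eta_1\rangle-J'|\eta_2\rangle .$$

Both $\eta_1$ and $\eta_2$ have three walls, and $\langle\eta_1|K|\eta_2\rangle=-J$. Put

$$\sigma^2=J^2+J'^2,\qquad\mu=2J^2|J'|/\sigma^2,\qquad\beta=(5\rho-4)/2 .$$

On the span, $K-5\gamma/2$ has the matrix

$$\begin{pmatrix}\beta&-\sigma\\-\sigma&1+\beta+\mu\end{pmatrix}.$$

Positivity requires $\rho\ge4/5$ and

$$\sigma^2\le\beta(1+\beta+\mu)\le\beta(1+\beta)(1+\mu).\tag{5}$$

On the other hand, $4J^2=q(p+q)$. With $u=\min\{p,q\}>0$, this gives $4\sigma^2=\rho^2+u(\rho+u)$ and $4\sigma^2\mu=\rho u(\rho+u)$. Since $\rho<1$,

$$4\sigma^2\ge\rho^2+4\sigma^2\mu\ge\rho^2(1+\mu).$$

Together with (5), this yields $(5\rho-4)(5\rho-2)-\rho^2\ge0$. The left side is convex in $\rho$, and it equals $-16/25$ at $\rho=4/5$ and $-4/49$ at $\rho=6/7$. This is a contradiction.

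*Proof of Theorem 2(b).* Keep $\sigma^2=J^2+J'^2$. Write a real ground state as $\Psi=\cos\theta\,|D\rangle+\sin\theta\,|\xi\rangle$, with $\xi$ a unit vector orthogonal to $D$. Then $\Psi$ is also the lowest eigenvector of the $2\times2$ matrix of $K$ on these two vectors.

The diagonal entries of that matrix differ by at least $3\gamma/2-V/2=\Gamma$. Its off-diagonal entry has modulus at most $\sigma$. So $\cos2\theta\ge\Gamma/\sqrt{\Gamma^2+4\sigma^2}$. The spectral measure of $|D\rangle$ has an atom of mass at least $\cos^2\theta$, so the return amplitude has modulus at least $\cos^2\theta-\sin^2\theta=\cos2\theta$.

*Proof of Theorem 2(c).* A ground state $\Psi$ has $\Psi(\eta)\ne0$ for some Fock state $\eta$. Suppose that $\eta$ differs from $D$ only in $[-n,n]$. The overlap of $\Psi$ with the stated product vector is then a nonzero polynomial in $\zeta$, whose zeros have measure zero. ∎

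### D. The Threshold

We now prove Theorem 3.

*Below $V_c$.* The one-particle bands of $K$ are

$$V-J'\cos k\mp\sqrt{J'^2\cos^2k+2J^2(1+\cos k)}.$$

They take the value $V-V_c$ at $k=0$ or $k=\pi$. If $V<V_c$, some finitely supported one-particle state therefore has energy $-\epsilon<0$. Place $n$ well separated copies of it to the right of the step at $-n$. By (3), this state of $\mathcal H_0$ has energy $V/2-n\epsilon$, which is unbounded below.

*At $V_c$.* Let $J'\ge0$ and $V=V_c=q$, and suppose that a ground state exists. By (C) and Section III C, there are strictly positive normalized ground states $\Psi\in\mathcal H_0$ and $\Omega\in\mathcal H_{-1}$, both of energy $E_0$. We show that $\Psi$ cannot be square summable, by a logarithmic estimate of Moser type [15].

For finitely supported $\Phi\ge0$, the eigenvalue equation gives

$$
\langle\Phi|K-E_0|\Phi\rangle=\sum_{\{\eta,\eta'\}}|K_{\eta\eta'}|\,\Psi\Psi'\Big(\frac\Phi\Psi-\frac{\Phi'}{\Psi'}\Big)^2
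\ge\sum_{\{\eta,\eta'\}:\ \Phi\Phi'>0}|K_{\eta\eta'}|\,\Phi\Phi'(s-s')^2 .\tag{6}
$$

Here the sums run over hops, primes denote values at $\eta'$, and $s=\ln(\Psi/\Phi)$. The inequality is $2\cosh y-2\ge y^2$.

*Step 1: a trial state.* Fix a large integer $M$. Let $r,R$ be integers with $M\le R/r\le2M$, and put $\Lambda=\ln(R/r)$.

Let $\Omega_r=\theta(\ell/r)\Omega$, where $\theta=1$ on $[0,\frac14]$, $\theta=0$ beyond $\frac12$, and $\theta$ is linear in between. Apply the equality in (6) with $\Omega$ in place of $\Psi$. Only a bounded number of hops per configuration change $\ell$, so

$$\langle\Omega_r|K-E_0|\Omega_r\rangle\le Cr^{-2}\sum_{\ell(\eta)\ge r/4-2}\Omega(\eta)^2=o(r^{-2}).$$

Let $F_j=\sqrt j$ for $r\le j\le R$. Let $F_j$ vanish for $j\le r/2$ and for $j\ge2R$, and interpolate linearly. Define a one-particle state by

$$f(2j)=F_j,\qquad f(2j+1)=(J/V)(F_j+F_{j+1}).$$

At $V=q$ we have $V/2-J^2/V=J'+J^2/V=:\tau>0$. The Schur complement (2) then gives

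$$\langle f|K|f\rangle=\tau\sum_j(F_{j+1}-F_j)^2\le\tau(\Lambda/4+6).$$

Also $\|f\|^2\le CR^2$.

Write $\eta+x$ for $\eta$ with a particle added at $x$, and put $\Phi(\eta+x)=\Omega_r(\eta)f(x)$. For large $r$, an empty stretch separates the two factors. By (3), for all $r\ge r_0(M)$,

$$\langle\Phi|K-E_0|\Phi\rangle\le\tau(\Lambda/4+6)+CM^2r^2\,o(r^{-2})\le\tau(\Lambda/4+7).\tag{7}$$

*Step 2: a lower bound.* Fix a finite set $\mathcal S$ with $\sum_{\eta\in\mathcal S}\Omega(\eta)^2\ge\frac12$. Increase $r_0$ so that $\Omega_r=\Omega$ on $\mathcal S$. In (6), keep only the hops of the added particle inside the triangles $\{2j,2j+1,2j+2\}$, with $r\le j<R$ and $\eta\in\mathcal S$.

Apart from a factor $\Omega(\eta)^2$, the direct hop has weight $J'F_jF_{j+1}$. The two hops through the $B$ site have weights $JF_jf(2j+1)$ and $JF_{j+1}f(2j+1)$. Minimizing over the value of $s$ at the $B$ site combines these two in series, to $(J^2/V)F_jF_{j+1}$. Each triangle thus contributes at least

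$$\tau j\,\Omega(\eta)^2\big[s(\eta+(2j+2))-s(\eta+2j)\big]^2 .$$

Since $\sum_{j=r}^{R-1}1/j\le\Lambda+1$, the Cauchy–Schwarz inequality and (7) give

$$\sum_{\eta\in\mathcal S}\Omega(\eta)^2\big[s(\eta+2R)-s(\eta+2r)\big]^2\le(\Lambda+1)(\Lambda/4+7).$$

*Step 3: iteration.* Let $v_j$ be the average of $\ln\Psi(\eta+2j)$ over $\mathcal S$, with weights proportional to $\Omega(\eta)^2$. By Jensen's inequality,

$$(v_R-v_r-\Lambda/2)^2\le2(\Lambda+1)(\Lambda/4+7)\le(3\Lambda/4)^2,$$

provided $M$ was chosen large enough. Hence

$$v_R+\tfrac14\ln R\ge v_r+\tfrac14\ln r .$$

Apply this repeatedly with $r=\lfloor R/M\rfloor$, until the index lies in the finite range $[r_0,Mr_0)$. It follows that for every large $R$, some $\eta\in\mathcal S$ has $\Psi(\eta+2R)\ge cR^{-1/4}$. This contradicts $\|\Psi\|=1$.

*Above $V_c$.* Existence and uniqueness were proved in Sections III B and III C. Suppose that $\Psi_V(D)\ge c>0$ along a sequence $V\downarrow V_c$. A subsequence converges pointwise to a nonzero $\Psi\in\mathcal H_0$.

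The function $E_0(V)$ is a nondecreasing infimum of affine functions, so it is right-continuous. Thus $\Psi$ solves $K\Psi=E_0\Psi$ pointwise at $V_c$. By essential self-adjointness it is a ground state, which we have just excluded. ∎

### E. Relation to Thermalization

There is no conflict with the Wigner–Dyson statistics found in Ref. [1]. On an open ladder of $L$ sites at half filling, $VL/2-H$ is the restriction of the quadratic form of $K$ to configurations that are empty outside the ladder. Lemma 1 gives $H\le VL/2$ for $V\ge V_c$, while the wall state has mean energy $VL/2-V$. The wall therefore lies within $V$ of the spectral edge for every $L$. Level statistics probe the bulk of the spectrum.

## IV. Entanglement Entropy

Let $\rho_L(t)$ be the reduced state of the sites $x\le0$. Let $S_\nu=(1-\nu)^{-1}\ln{\rm Tr}\rho_L^\nu$ be its Rényi entropy, and $S_1$ its von Neumann entropy.

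**Theorem 4.** *Let $V>V_c$. For each initial state covered by Theorem 2, and each $\nu>1$, $S_\nu(t)$ is bounded uniformly in time. For $|D\rangle$ and all $V>V_c$,*

$$S_1(t)\le(1+V/\gamma)\ln(1+Vt)+C\qquad(t\ge0).$$

*Proof.* The squared overlap $z>0$ with an eigenvector $\Psi$ is constant in time. Choose $m$ configurations outside which $\Psi$ has norm at most $\sqrt z/2$. At every time, the evolving state has norm at least $\sqrt z/2$ on these configurations, so one of them has probability at least $z/4m$.

Fock states are product states, so the largest eigenvalue of $\rho_L$ is at least $z/4m$. Hence $S_\nu\le\frac\nu{\nu-1}\ln(4m/z)$.

For the second claim, energy conservation and (B) give $\langle W\rangle_t\le V/\gamma$. The commutator of $K$ with $\min\{\ell,R\}$ is bounded uniformly in $R$, because only boundedly many hops per configuration change $\ell$. So $\langle\ell\rangle_t\le Ct$.

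The entropy $S_1$ is at most the Shannon entropy of the distribution of configurations. With $\lambda=1/(1+Vt)$, counting the possible sets of walls gives

$$\sum_\eta\lambda^{W(\eta)}e^{-3\lambda\ell(\eta)}\le\sum_{n\ge0}(1+\lambda)^{2n+1}e^{-3\lambda n}\le C/\lambda .$$

Gibbs' inequality now yields $S_1\le\langle W\rangle_t\ln(1/\lambda)+3\lambda\langle\ell\rangle_t+\ln(C/\lambda)$, which is the claim. ∎

## V. Conclusion and Outlook

We have proved that the domain wall of the sawtooth ladder retains its memory at infinite size and infinite time, in an explicit range of couplings. For $J'\ge0$ this range ends exactly where the extremal wall eigenstate disappears.

The method applies beyond the sawtooth ladder. Consider the chain of Ref. [5],

$$H=\sum_{r=1,2}J_r\sum_x\big[S^1_xS^1_{x+r}+S^2_xS^2_{x+r}+\Delta(S^3_xS^3_{x+r}-\tfrac14)\big],$$

with $J_1=1$, $J_2\ge0$ and $\Delta>1$. Each bond of $K=-H$ is $J_r$ times a singlet projector plus $J_r(\Delta-1)(n_x-n_{x+r})^2/2$. So (A)–(C) hold with $\gamma=\Delta-1$, and the off-diagonal elements are nonpositive. Theorem 1 and the Perron–Frobenius argument give $\overline P>0$ for the sharp wall. This rules out a slow decay to zero for all such couplings.

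Three questions remain open.

1. For $J'<0$ and $V_c<V<\frac76V_c$, we proved $\overline P>0$ for almost every tilted wall, but not for $|D\rangle$ itself.
2. For $V\le V_c$ we have not proved that $P(t)$ decays, because Theorem 3 does not exclude eigenvalues inside the spectrum. Some data of Ref. [1] lie in this range, including the lifetime plot, where $V_c\approx1.02V$.
3. We proved that $S_\nu$ is bounded for $\nu>1$, but obtained only a logarithmic bound for $S_1$.

## Appendix: Finite Ladders and Other Initial States

Reference [1] suggested that the lifetime grows exponentially with $L$, and that states with well separated walls are also localized. We prove a version of both statements, with the lifetime defined through the time-averaged return probability.

**Theorem 5.** *Assume the hypotheses of Theorem 2(a). On an open ladder of any length, let $\eta$ be a Fock state with $k\ge1$ walls. Suppose that they are at distance at least $d$ from each other and from the ends, where $d$ exceeds a constant depending only on the couplings. Then*

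$$\frac1T\int_0^TP(t)\,dt\ge\frac{z^{2k}}4\qquad\text{for }\ 0<T\le\frac{c\,z^{k/2}e^{cd}}k .$$

For the half-filled wall, $k=1$ and $d\approx L/2$, so the lifetime is at least exponential in $L$.

*Proof.* Let $\Psi$ be the eigenstate of Theorem 2(a), with energy $E$, and let $Q=\mathbf 1(\ell\le d/4)$. Only hops that cross $\ell=d/4$ contribute to $(K-E)Q\Psi=[K,Q]\Psi$. By Theorem 1(a), this vector has norm at most $Ce^{-\alpha d/4}$.

Using the symmetries behind (C), replace each wall of $\eta$ by a normalized copy of $Q\Psi$. Call the resulting unit vector $\Phi$. Then $|\langle\eta|\Phi\rangle|\ge z^{k/2}$.

Uniform stretches separate the copies from each other and from the ends. So $H$ acts on $\Phi$ as a constant minus the sum of the $k$ single-wall operators. For some real $\mathcal E$, therefore,

$$\|(H-\mathcal E)\Phi\|\le\epsilon:=Cke^{-\alpha d/4}.$$

Consider the Fejér average

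$$G=\frac1T\int_{-T}^T\Big(1-\frac{|t|}T\Big)e^{-i(H-\mathcal E)t}\,dt .$$

It satisfies $0\le G\le1$ and $\|G\Phi-\Phi\|\le T\epsilon/3$. If $T\epsilon\le0.3\,z^{k/2}$, then

$$\langle\eta|G|\eta\rangle\ge\|G\eta\|^2\ge|\langle\eta|G|\Phi\rangle|^2\ge0.81\,z^k .$$

By the Cauchy–Schwarz inequality and $P(-t)=P(t)$, we have $\langle\eta|G|\eta\rangle^2\le\frac2T\int_0^TP(t)\,dt$. Since $0.81^2/2>1/4$, the claim follows. ∎
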